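# Better consistency–robustness tradeoffs for multi-stage matching, tight at both ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindermayr, Megow and Paul gave a consistency–robustness curve for $k$-stage vertex-weighted fractional matching with predictions, and asked whether it is optimal for $k\ge3$. We improve it at every interior point, for every $k\ge3$ and in the online model. We determine the leading behaviour of the optimal tradeoff as the robustness tends to zero and, for each finite $k$, as it tends to its maximum. We also prove that three stages are strictly harder than two at every positive robustness.

## 1. Problem and results

Supply vertices $j\in S$ have weights $w_j>0$. In each of $k$ stages a batch of demand vertices arrives, with its edges and a predicted matching of the batch. The algorithm must match the batch fractionally and irrevocably.

The predictions together form a matching of weight PRD. As in [LMP], the stage-$k$ prediction is an optimal completion of the earlier ones. We fix one such completion, which the algorithm can compute. We write $k=\infty$ for the online model, where demands arrive singly and their number is unknown.

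An algorithm is *$R$-robust* if always $\mathrm{ALG}\ge R\cdot\mathrm{OPT}$, and *$C$-consistent* if always $\mathrm{ALG}\ge C\cdot\mathrm{PRD}$. Let $C_k^*(R)$ be the best consistency of an $R$-robust algorithm.

### Previous results

The best possible robustness is $R_k=1-(1-1/k)^k$ [FN], with $R_\infty=1-1/e$. Put
$$L=k\bigl(1-(1-R)^{1/k}\bigr),\qquad C_k(R)=1+R-L,\qquad g_m(z)=\Bigl(1-\frac{1-z}{m}\Bigr)^m .$$
For $k=\infty$, read $L=-\ln(1-R)$ and $g_{k-s}(z)=e^{z-1}$.

Jin and Ma [JM] proved $C_2^*(R)=C_2(R)=1-(1-\sqrt{1-R})^2$. The best general bounds I know of are
$$C_k(R)\le C_k^*(R)\le C_2(R).$$
The lower bound is the main theorem of Lindermayr, Megow and Paul [LMP]. For $k=\infty$ it improved on Choo, Jin and Shin [CJS], who also give a numerical online upper bound for $R\ge1/2$. Improving either displayed bound for $k\ge3$ is posed as an open problem in [LMP].

### New results

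**Theorem 1 (improvement everywhere).** Let $3\le k\le\infty$ and $0<R<R_k$. Put
$$N(x)=1-R-(1-x)g_{k-1}(x)-(1-L)x,\qquad 
\delta=\min\Bigl\{1-C_k(R),\ \inf_{0<x<1}\frac{N(x)}{x(1-x)}\Bigr\}.$$
Then $\delta>0$ and
$$C_k^*(R)\ \ge\ \frac{C_k(R)+\delta}{1+\delta}\ >\ C_k(R).$$
In particular $C_\infty^*(R_\infty-\varepsilon)\ge R_\infty+\Omega(\sqrt\varepsilon)$. The same guarantees hold for fractional AdWords with fractional predictions.

**Theorem 2 (tight at small robustness).** Uniformly in $2\le k\le\infty$, as $R\to0$,
$$1-C_k^*(R)=\tfrac14R^2+O(R^{8/3}).$$

The loss in [LMP] is $\frac{k-1}{2k}R^2+O(R^3)$, so the online loss is asymptotically halved.

**Theorem 3 (tight at maximal robustness).** For fixed finite $k\ge2$, as $\varepsilon\downarrow0$,
$$C_k^*(R_k-\varepsilon)=R_k+\bigl(k^{k-1}-1+o(1)\bigr)\varepsilon .$$

The corresponding coefficient of $C_k$ is below $e-1$ for every $k$. For $k=3$ it is $5/4$, while the optimum is $8$.

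**Theorem 4 (upper bound).** For $3\le k\le\infty$, $0<R\le R_k$ and $r=1-\sqrt{1-R}$,
$$C_k^*(R)\le C_2(R)-\tfrac14r^3(1-r).$$

The explicit bounds behind these theorems give the following values for $k=\infty$. The parameters are listed in Section 7.

| $R$ | lower bound [LMP] | **new lower bound** | **new upper bound** | upper bound [JM] |
|---|---|---|---|---|
| 0.1 | .9946 | **.9967** | **.9973** | .9974 |
| 0.2 | .9769 | **.9845** | **.9883** | .9889 |
| 0.3 | .9433 | **.9570** | **.9709** | .9733 |
| 0.4 | .8892 | **.9002** | **.9419** | .9492 |
| 0.5 | .8069 | **.8353** | **.8925** | .9142 |
| 0.6 | .6837 | **.7199** | **.7909** | .8649 |

Theorem 1 is a sharper analysis of the algorithm of [LMP]. Theorems 2 and 3 use new algorithms obtained by minimax, for which I claim no running-time bound. The exact frontier at intermediate $R$ remains open.

## 2. Two tools

Let $Q_s\subseteq[0,1]^S$ be the set of supply-load vectors of fractional matchings of batch $s$ alone. It is a down-closed polytope containing the predicted load vector $p^s\in\{0,1\}^S$.

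We may let an algorithm choose any $x^s\in Q_s$ and earn $\sum_jw_j\min(1,\sum_sx_j^s)$, since excess load can be discarded online. A randomized algorithm can be replaced by its mean.

**Lemma 1 (prices).** Let $\psi_j:[0,u_j]\to[0,1]$ be continuous and nonincreasing. Suppose $x$ maximizes $\sum_jw_j\int_0^{x_j}\psi_j$ over $\{x\in Q_s:x\le u\}$. Then there are $\lambda_j\in[0,\psi_j(x_j)]$, equal to $\psi_j(x_j)$ whenever $x_j<u_j$, such that
$$\sum_jw_j\lambda_j(x_j-z_j)\ge0\qquad\text{for all }z\in Q_s .$$

*Proof.* The point $x$ maximizes the objective linearized at $x$. Dualizing the constraints $x\le u$ gives numbers $\lambda_j$ with all the stated properties except nonnegativity. Since $Q_s$ is down-closed, $\lambda_j<0$ implies $x_j=0$. Replacing the negative $\lambda_j$ by $0$ changes neither the value at $x$ nor the maximum over $Q_s$. ∎

A *prior* is a finitely supported distribution on instances with common $(S,w)$, each labelled *robust* or *consistent*. Let $K$ be the event that the label is consistent. The *benchmark* is the prediction on $K$, and an optimal integral matching on $K^c$. Write $m^s\in Q_s$ for its stage-$s$ load vector and $W$ for its weight. Let $\mathcal F_s$ be generated by the first $s$ batches and their predictions. Labels are never revealed.

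**Lemma 2 (minimax).** Suppose that for every prior some algorithm, which may depend on the prior, satisfies
$$\mathbb E[\mathrm{ALG}]\ge R\,\mathbb E[W1_{K^c}]+C\,\mathbb E[W1_K].$$
Then $C_k^*(R)\ge C$.

*Proof.* Fix $(S,w)$. The algorithms form a product of polytopes, one for each history. This set is compact and convex. Each robustness or consistency constraint says that a continuous concave function on it is nonnegative. By hypothesis, every convex combination of finitely many constraints can be satisfied. By the minimax theorem, any finitely many can be satisfied simultaneously. By compactness, all of them can. ∎

This reduction is standard. Kesselheim, Molinaro, Patton and Singla [KMPS] combine it with *posterior matching*, which follows the conditional expectation of the offline optimum; see also [TWW]. Section 4 uses a reweighted version of that rule.

## 3. Proof of Theorem 1

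The algorithm of [LMP] solves the program of Lemma 1 in each stage, with $u$ the residual capacities. Consider a vertex with earlier loads $x_1,\dots,x_{s-1}$, and put
$$X=\sum_{d<s}x_d,\qquad G=1-R+\sum_{d<s}\bigl(1-\psi^d(x_d)\bigr)x_d .$$
For $s<k$ the algorithm uses
$$\psi^s(x)=\begin{cases}1-\bigl(g_{k-s}(X+x)-G\bigr)^+/x&\text{if the vertex is predicted in stage }s,\\[2pt] \bigl(1-G/(1-x)\bigr)^+&\text{otherwise,}\end{cases}$$
extended continuously to the endpoints. In the last stage $\psi^k\equiv1$.

We use three facts proved in [LMP], for finite and infinite $k$:

- These functions are continuous, nonincreasing and $[0,1]$-valued.
- At the start of each stage, $G\ge X$.
- The algorithm is $R$-robust.

We show that a predicted vertex has slack proportional to its unused capacity. Scaling the prices down then turns that slack into consistency.

**Step 1: $\delta>0$.** Fix $x\in[0,1)$ and write $g=g_{k-1}(x)$. Apply AM–GM to $(1-R)/g$ and $k-1$ copies of $1-\frac{1-x}{k-1}$. This gives $(1-R)/g\ge2-x-L$. For $k=\infty$ the same inequality follows from $e^y\ge1+y$. Hence
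$$N(x)\ge(g-x)(1-L)>0,$$
because $L<1$ and, for $k\ge3$, $g>x$. Also $N(1)=1-C_k(R)>0$. So $N$ has a positive minimum on $[0,1]$, and $\delta>0$.

**Step 2: the slack.** Fix a vertex predicted in stage $\tau$, and let $\lambda_s$ be its prices from Lemma 1. Let $X,G$ be its state at the start of stage $\tau$, and put $x=x_\tau$ and $X'=X+x$. We claim
$$V:=\sum_{s\le\tau}(1-\lambda_s)x_s+\lambda_\tau\ \ge\ C_k(R)+\delta(1-X').\tag{1}$$

For $s<\tau$ the function $\psi^s$ vanishes at capacity, because $G\ge X$ at that stage. So $\lambda_s=\psi^s(x_s)$, and
$$V=G-(1-R)+x+\lambda_\tau(1-x).$$
Each earlier stage either divides $G$ by $1-x_s$, leaving it below $1$, or adds $x_s$ to $G$, leaving it at least $1$. After the first additive step, all steps before $\tau$ are additive.

*Case $X'=1$.* Here $V\ge R+G-X$, so it suffices to show $G-X\ge1-L$. Additive steps preserve $G-X$, so we may omit them. Then $G\prod_{s<\tau}(1-x_s)=1-R$. AM–GM on these factors, padded with ones to $k$ factors, gives $G+k-1-X\ge k-L$, as required. For $k=\infty$, use $G\ge e^{X-L}\ge1+X-L$.

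*Case $X'<1$ and $\lambda_\tau=1$.* Here $V\ge1\ge C_k(R)+\delta$.

*Case $X'<1$ and $\lambda_\tau<1$.* Now $\lambda_\tau=\psi^\tau(x)$, so $\tau<k$ and $G<1$. Thus $G=(1-R)/\Pi$, where $\Pi=\prod_{s<\tau}(1-x_s)\le1$. AM–GM on $k-1$ factors gives
$$\Pi\,g_{k-\tau}(X+x)\le g_{k-1}(x).$$
For $k=\infty$ this follows from $\Pi\le e^{-X}$. For $x>0$ we obtain
$$V=R+\frac{G-(1-x)g_{k-\tau}(X+x)}{x}\ \ge\ R+\frac{N(x)+(1-L)x}{\Pi x}\ \ge\ C_k(R)+\delta(1-x).$$
If $x=0$, this calculation applies to every small positive argument of $\psi^\tau$, and we pass to the limit. Since $x\le X'$, this proves (1).

**Step 3: rescaling.** Let $\eta=1/(1+\delta)$. Lemma 1 with $z=p^s$ gives
$$\mathrm{ALG}\ \ge\ \sum_jw_j\sum_s\bigl[(1-\eta\lambda_j^s)x_j^s+\eta\lambda_j^sp_j^s\bigr].\tag{2}$$
All terms are nonnegative. For a vertex predicted in stage $\tau$, the terms with $s\le\tau$ sum to
$$\eta V+(1-\eta)X'=\frac{V+\delta X'}{1+\delta}\ge\frac{C_k(R)+\delta}{1+\delta}.$$
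This is the claimed consistency.

**The online endpoint.** Let $k=\infty$, $R=R_\infty-\varepsilon$ and $\ell=1-L=\ln(1+e\varepsilon)$. Taylor's theorem gives
$$N(x)=\bigl[e^{\ell-1}-e^{x-1}(1+\ell-x)\bigr]+\ell\bigl[e^{x-1}-x\bigr]\ge\frac{(x-\ell)^2+\ell(1-x)^2}{2e}.$$
Write $x-\ell=Lx-\ell(1-x)$ and apply AM–GM:
$$\frac{N(x)}{x(1-x)}\ge\frac Le\Bigl(\sqrt{\ell+\ell^2}-\ell\Bigr).$$
So $\delta=\Omega(\sqrt\varepsilon)$.

**AdWords.** The virtual-advertiser reduction of [LMP] can be run online and preserves ALG, OPT and PRD. It produces advertisers that each have at most one designated stage, in which a fraction $p\in[0,1]$ of the budget is predicted. Their algorithm is then the one above, with budgets as weights and normalized spends as loads. The inner sum in (2) is affine in $p$, and we have bounded it at $p=0$ and $p=1$. So the same guarantee holds. ∎

## 4. Proof of Theorem 2

**Proposition 5.** Let $0<R<1-1/e$, and let $a\in(0,1)$ solve $a(1-e^{-1/a})=R$. For $0<c<a$ and $b>0$, put
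$$\rho=\frac Ra,\qquad\kappa=1-e^{-c/b},\qquad h=b\kappa,$$
$$\gamma=1-R-c,\qquad\gamma_1=\gamma-\frac{(a-c)^2}{2a},\qquad\omega=\frac{(\sqrt R-\sqrt{\rho c})^2}{\kappa\gamma_1}.$$
Suppose that $\gamma_1>0$, $\omega\le1$ and
$$(a-c)^2\le\frac{4h\gamma}{\rho}\Bigl(1-\frac{\omega^2}2-\frac h{2R}\Bigr).\tag{3}$$
Then $C_k^*(R)\ge1-c$ for all $2\le k\le\infty$.

*Proof.* We apply Lemma 2. Fix a prior, and pad its instances with empty stages to a common length $T$. Write $\mu[Y]=\mathbb E[Y1_{K^c}]$ and $\nu[Y]=\mathbb E[Y1_K]$. Let $\mathbb E_s$ denote conditional expectation given $\mathcal F_s$ under $\mu$.

On an atom $A$ of $\mathcal F_s$ with $\mu(A)>0$, let $t_s=\nu(A)/\mu(A)$. These posterior odds form a nonnegative $\mu$-supermartingale. For $\mathcal F_s$-measurable $Y\ge0$,
$$\nu[Y]\ge\mu[t_sY],\tag{4}$$
with equality if $Y$ vanishes on $\mu$-null atoms.

The algorithm will divert a fraction $c+d_s$ of batch $s$ from the prediction. It spreads this fraction over the optimal matchings of the possible futures. It gives less weight to futures in which the odds become large, because their shortfall can be charged to the consistent part of the prior.

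**Step 1: the algorithm.** Let $d_s$ be the largest $d\in[0,a-c]$ with
$$t_sd+\frac{d^2}{2a}\le\gamma,$$
and put $f_s=R/(\rho+\kappa t_s)\le a$. With $u=\rho+\kappa t_s$, AM–GM gives
$$t_s(f_s-c)=\frac{R+\rho c-R\rho/u-cu}{\kappa}\le\omega\gamma_1 .$$
Therefore
$$d_s<a-c\quad\Longrightarrow\quad t_sd_s=\gamma-\frac{d_s^2}{2a}\ge\gamma_1\ \text{ and }\ f_s-c\le\omega d_s.\tag{5}$$
In all cases $f_s\le c+d_s$.

Define weights backwards in time, starting from $\theta_{T+1}=a$:
$$\theta_s=\min(\theta_{s+1},\ell_s),\qquad\Theta_s=\max(\theta_s,f_s).$$
Here $\ell_s$ is, on each atom of $\mathcal F_s$, the largest number in $[0,a]$ for which $\mathbb E_s\Theta_s\le c+d_s$. It exists, and $\ell_s\ge c+d_s$. The algorithm plays
$$x^s=(1-c-d_s)p^s+y^s,\qquad y^s=\mathbb E_s[\Theta_sm^s].$$
On $\mu$-null atoms set $d_s=0$ and $y^s=0$.

The vector $x^s$ is $\mathcal F_s$-measurable. It lies in $Q_s$, being a nonnegative combination of points of $Q_s$ with total weight at most $1$.

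**Step 2: the charges are affordable.** Put $\sigma_s=\rho(a-\theta_s)/h$. This is nonnegative and nonincreasing in $s$. We prove by backward induction that
$$\mathbb E_s\sigma_s\le t_s.\tag{6}$$
If $\ell_s=a$, then $\sigma_s=\sigma_{s+1}$. The claim follows from the supermartingale property, or from $\sigma_{T+1}=0$.

If $\ell_s<a$, then $d_s<a-c$ and $\mathbb E_s\Theta_s=c+d_s$. Let $0<z\le d_s$. If $\theta_s\le c+z$, then $d_i\le z$ for some $i\ge s$, and by (5),
$$t_i\ge\frac\gamma z-\frac z{2a}\ge\frac{t_sd_s}{z}.$$
By the maximal inequality for nonnegative supermartingales, this event has conditional probability at most $z/d_s$. Since $\theta_s\ge c$, (5) yields
$$\mathbb E_s(\Theta_s-\theta_s)=\mathbb E_s(f_s-\theta_s)^+\le\int_0^{\omega d_s}\frac z{d_s}\,dz=\frac{\omega^2d_s}2 .$$
So $\mathbb E_s(a-\theta_s)\le a-c-(1-\omega^2/2)d_s$. On the other hand, (5), AM–GM and (3) give
$$\frac{ht_s}\rho+\Bigl(1-\frac{\omega^2}2\Bigr)d_s=\frac{h\gamma}{\rho d_s}+\Bigl(1-\frac{\omega^2}2-\frac h{2R}\Bigr)d_s\ge a-c .$$
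The last two inequalities imply (6).

For the rest of the proof, fix a supply vertex and write $x_s,y_s,p_s,m_s$ for its coordinates. Put
$$X_s=\sum_{i\le s}x_i,\qquad D_s=\sum_{i\le s}y_i,\qquad e_s=p_s\min\bigl(d_s,(c+d_s-D_{s-1})^+\bigr).$$
The next two steps use the familiar exponential primal–dual split [BJN], at capacities $c$ and $1$.

**Step 3: the consistent part.** Pathwise,
$$\min(1,X_T)-(1-c)\sum_sp_s\ \ge\ \min(D_T,c)-\sum_se_s .\tag{7}$$
This is clear if the vertex is never predicted. If it is predicted in stage $s$, the left side equals $\min(c,D_T-d_s)$. That falls short of $\min(D_T,c)$ by $\min(d_s,(c+d_s-D_T)^+)\le e_s$.

Let $\chi(z)=(1-e^{(z-c)/b})^+\in[0,\kappa]$ and $B=h-b\chi$. Then $B$ is nondecreasing, $B(0)=0$, and $\min(z,c)=\int_0^z\chi+B(z)$. Since $\chi$ is nonincreasing, (4) gives
$$\nu\Bigl[\int_0^{D_T}\chi\Bigr]\ge\sum_s\nu[\chi(D_s)y_s]\ge\sum_s\mu[m_st_s\Theta_s\chi(D_s)].$$
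By (4), (6), the monotonicity of $\sigma_s$, and $\sum_sm_s\le1$,
$$\nu[B(D_T)]\ge\sum_s\mu\bigl[\sigma_s\bigl(B(D_s)-B(D_{s-1})\bigr)\bigr]\ge\sum_s\mu[m_s\sigma_sB(D_s)].$$
The expression $t_s\Theta_s\chi+\sigma_s(h-b\chi)$ is affine in $\chi\in[0,\kappa]$. Its endpoint values are $R-\rho\theta_s$ and $\kappa t_s\Theta_s$. Both are at least $R-\rho\Theta_s$, because $\Theta_s\ge\theta_s$ and $\Theta_s\ge f_s$. With (7) we get
$$\nu[\min(1,X_T)]\ge(1-c)\sum_s\nu[p_s]-\sum_s\nu[e_s]+\sum_s\mu[m_s(R-\rho\Theta_s)].\tag{8}$$

**Step 4: the robust part.** Let $\lambda(z)=(1-e^{(z-1)/a})^+\in[0,\rho]$ and $\Lambda(z)=\int_0^z\lambda$. Then
$$\min(z,1)=\Lambda(z)+\bigl(R-a\lambda(z)\bigr),$$
and the bracket is nonnegative and nondecreasing. We claim that, on atoms of positive $\mu$-measure,
$$\Lambda(X_s)-\Lambda(X_{s-1})\ge t_se_s+\lambda(X_s)y_s.\tag{9}$$

Add the predicted load first and $y_s$ afterwards. The second addition raises $\Lambda$ by at least $\lambda(X_s)y_s$. If $p_s=1$, then $X_{s-1}=D_{s-1}$, so the first addition raises it by $\Gamma(D_{s-1})$, where
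$$\Gamma(D)=\Lambda(D+1-c-d_s)-\Lambda(D).$$
The function $\Gamma$ is nonnegative and nonincreasing. It is concave on $[c,c+d_s]$, because $\lambda$ is concave on $[0,1]$. Since $\Lambda(1)=1-R$ and $\lambda(1-z)\le z/a$,
$$\Gamma(c)\ge1-R-\frac{d_s^2}{2a}-c\ge t_sd_s .$$
Hence $\Gamma(D)\ge t_s\min(d_s,(c+d_s-D)^+)$ for all $D\ge0$, which proves (9).

Now sum (9), and use $\mu[t_se_s]=\nu[e_s]$ and $\Theta_s\le a$:
$$\begin{aligned}\mu[\min(1,X_T)]&\ge\sum_s\nu[e_s]+\sum_s\mu\bigl[m_s\bigl(R-(a-\Theta_s)\lambda(X_s)\bigr)\bigr]\\&\ge\sum_s\nu[e_s]+\sum_s\mu[m_s\rho\Theta_s].\end{aligned}\tag{10}$$
Add (8) and (10), multiply by $w_j$, and sum over $j$. The result is the hypothesis of Lemma 2 with $C=1-c$. ∎

*Proof of Theorem 2.* Take $c=\frac14R^2(1+2R^{2/3})$ and $b=\frac14R^{4/3}$. As $R\to0$, the numbers $\rho,\gamma,\gamma_1$ are all $1-O(R)$. Also
$$\kappa\sim R^{2/3},\qquad\omega^2\sim R^{2/3},\qquad h=c\bigl(1-(\tfrac12+o(1))R^{2/3}\bigr).$$
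The right side of (3) is $R^2(1+(1+o(1))R^{2/3})$, and the left side is $R^2(1+O(R))$. So Proposition 5 applies for small $R$. Conversely, $1-C_k^*(R)\ge1-C_2(R)\ge R^2/4$ by [JM]. ∎

## 5. Achievability in Theorem 3

Fix a finite $k$ and put $q=1-1/k$. The key fact is that a nearly worst-case prior has little consistent mass.

**Proposition 6.** Every prior admits an algorithm with $\mathbb E[\mathrm{ALG}]\ge R_k\mathbb E[W]$. Moreover, take any sequence of priors with $\mathbb E[W]=1$ whose best achievable $\mathbb E[\mathrm{ALG}]$ tends to $R_k$. Then $\limsup\mathbb E[W1_K]\le k^{1-k}$.

*Proof.* **Step 1: a stable inequality for one vertex.** We modify the prices of [FN]. Consider loads $x_1,\dots,x_{k-1}\ge0$ with partial sums $X_s\le1$. Let $\tau\in\{1,\dots,k,\infty\}$ be the stage at which the benchmark matches the vertex. Put $m_s=1[\tau=s]$ and $\alpha_s=1[s\le\tau\le k]$. For $s<k$ define
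$$f_s=\max\bigl(g_{k-s}(X_s),\tfrac15\bigr),\qquad\lambda_s=1-f_s,\qquad G_s=q^k+\sum_{i\le s}f_ix_i .$$
Set $f_k=X_{k-1}$, $f_\infty=q^k$ and $\Sigma=G_{k-1}-f_\tau$. Direct substitution gives
$$X_{k-1}+m_k(1-X_{k-1})-R_k\alpha_1=\Sigma+\sum_{s<k}\lambda_s(x_s-m_s).\tag{11}$$

By AM–GM, $(1-x_s)g_{k-s}(X_s)\le g_{k-s+1}(X_{s-1})$, with equality only if $x_s=(1-X_{s-1})/(k-s+1)$. By induction $G_s\ge g_{k-s}(X_s)$, with equality only if $x_1=\dots=x_s=1/k$. Also $G_s\ge1/4>1/5$.

Let $\Delta=\sum_{s<k}|x_s-\alpha_s/k|$. For $\tau\le k$ it follows that $\Sigma\ge0$, with equality only if $\Delta=0$. For $\tau=\infty$ we have $\Sigma\ge\Delta/5$. By compactness, for every $\xi>0$ there is a constant $M_\xi$ such that
$$\Delta\le\xi\alpha_1+M_\xi\Sigma .\tag{12}$$

**Step 2: two algorithms.** Both algorithms below solve the last stage optimally. So ALG is at least the weighted sum of $X_{k-1}+m_k(1-X_{k-1})$ over the vertices.

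For vectors write $\|u\|=\sum_jw_j|u_j|$ and $\langle u,v\rangle=\sum_jw_ju_jv_j$. Let $y^s=\mathbb E[m^s\mid\mathcal F_s]\in Q_s$, where the expectation is now under the whole prior.

*The first algorithm* plays $x^s=\min(y^s,1-X^{s-1})$ coordinatewise. Where truncation occurs, $X_s=1$ and $\lambda_s=0$. So the last sum in (11) has mean zero. This proves the first assertion.

Along the given sequence, (11) and (12) force $\mathbb E\sum_jw_j\Delta_j\to0$. Truncation implies $\Delta\ge1/k$, so always $|y_s-\alpha_s/k|\le k\Delta$. Therefore
$$\mathbb E\|y^s-\alpha^s/k\|\to0\qquad(s<k).\tag{13}$$

*The second algorithm* solves the program of Lemma 1 on the residual capacities, with
$$\psi_j(x)=1-\max\bigl(g_{k-s}(X_j^{s-1}+x),\tfrac15\bigr).$$
These functions vanish at capacity, so $\langle\lambda^s,x^s-m^s\rangle\ge0$ pathwise. By (11) and (12), each of these inner products tends to zero in expectation, and so does $\sum_jw_j\Delta_j$.

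If $\alpha_s=1$, then $|\lambda_s-(1-q^{k-s})|\le\Delta$. If $\alpha_s=0$, then $m_s=0$ and $x_s\le\Delta$. In both cases
$$\bigl|\lambda_s(x_s-m_s)-(1-q^{k-s})(\alpha_s/k-m_s)\bigr|\le2\Delta .$$
So $\mathbb E\bigl|\|m^s\|-\|\alpha^s\|/k\bigr|\to0$. Since $\alpha^{s+1}=\alpha^s-m^s$ and $\|\alpha^1\|=W$, we get
$$\mathbb E\bigl|\|m^s\|-r_sW\bigr|\to0,\qquad r_s=q^{s-1}/k\qquad(s<k).\tag{14}$$
Both (13) and (14) are properties of the priors alone.

**Step 3: each prediction is right with probability at most about $1/k$.** Put $V=k\|y^1\|$. This is $\mathcal F_1$-measurable, and $\mathbb E|V-W|\to0$ by (13). For $s<k$ define
$$Z_s=\frac{\langle m^s,p^s\rangle}{\max(\|p^s\|,r_sV)}\in[0,1],$$
with $Z_s=0$ when $V=0$. On $K$ we have $m^s=p^s$, so $V(1-Z_s)=(V-\|m^s\|/r_s)^+$. By (14),
$$\mathbb E[W1_K]\le\mathbb E[VZ_1\cdots Z_{k-1}]+o(1).$$
Since $\alpha^s\le1$ coordinatewise,
$$V\,\mathbb E[Z_s\mid\mathcal F_s]\le V/k+\|y^s-\alpha^s/k\|/r_s .$$

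For $i\le k-2$, obtain $\tilde Z_i$ from $Z_i$ by replacing $m^i=\alpha^i-\alpha^{i+1}$ with $k(y^i-y^{i+1})$ and clipping to $[0,1]$. Then $\tilde Z_i$ is $\mathcal F_{i+1}$-measurable, and $\mathbb E[V|Z_i-\tilde Z_i|]\to0$ by (13).

Replace $Z_1,\dots,Z_{s-1}$ by these approximations, condition on $\mathcal F_s$, and replace them back. This gives
$$\mathbb E[VZ_1\cdots Z_s]\le\tfrac1k\,\mathbb E[VZ_1\cdots Z_{s-1}]+o(1).$$
Iterating over $s=k-1,\dots,1$ proves the proposition. ∎

Now fix $\beta\in(k^{1-k},1)$, and scale the weights so that $\mathbb E[W]=1$. (Priors with $\mathbb E[W]=0$ are trivial.) By Proposition 6 there is $\zeta>0$ such that every prior with $\mathbb E[W1_K]\ge\beta$ admits value at least $R_k+\zeta$. Every other prior admits value at least $R_k$.

For $R=R_k-\varepsilon$ and $C=R_k+(1/\beta-1)\varepsilon$, Lemma 2 requires the value
$$R_k+\varepsilon\bigl(\mathbb E[W1_K]/\beta-1\bigr).$$
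This is available in both cases once $\varepsilon\le\beta\zeta$. Letting $\beta\downarrow k^{1-k}$ gives the lower bound in Theorem 3.

## 6. Upper bounds

We combine triangular instances [KVV, FN] with the two-ending instance of [JM]. Vertex sets are taken large enough that all sizes below are integers.

A *cascade* on a set $B_1$, with rational rates $h_1,\dots,h_n\in(0,1]$, lasts $n$ stages. Stage $i$ brings $h_i|B_i|$ demands, each adjacent to all of $B_i$. Then a uniformly random $h_i$-fraction of $B_i$ retires, leaving $B_{i+1}$. The vertices of $B_{n+1}$ are the *survivors*. Put
$$u=\prod_i(1-h_i),\qquad v=u\sum_ih_i .$$
Given the history through stage $i$, each vertex of $B_i$ survives with probability $s_i=\prod_{l\ge i}(1-h_l)$. So the expected load placed on non-survivors is at most
$$\sum_ih_i|B_i|(1-s_i)=(1-u-v)|B_1|.\tag{15}$$
A *private* demand is one adjacent to a single supply vertex.

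*Upper bound in Theorem 3.* On $k^{k-1}$ vertices of weight $1$, run a cascade with $k-1$ rates equal to $1/k$. Then give each survivor a private demand. Choose each retiring set uniformly among $k$ equal blocks of $B_i$; this leaves the $s_i$ unchanged. Predict the first block in each stage, as long as all earlier predicted blocks have retired. Otherwise predict nothing.

The graph has a perfect matching, and (15) gives $\mathbb E[\mathrm{ALG}]\le(1-v)\mathrm{OPT}=R_k\mathrm{OPT}$. With probability $k^{1-k}$ all predicted blocks retire, and then $\mathrm{PRD}=\mathrm{OPT}$. So every achievable pair satisfies
$$k^{1-k}C+(1-k^{1-k})R\le R_k .$$
This completes the proof of Theorem 3. ∎

**Proposition 7.** Take a rate sequence with parameters $(u,v)$, a prefix of it with parameters $(u',v')$, and a second sequence with parameters $(u'',v'')$. Suppose the two sequences have total length less than $k$. For $0<\pi<1$ put
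$$Y=\frac{\pi(1-u-v)+(1-\pi)(1-u'-v')}{1-\pi u''}.$$
Then every achievable pair $(R,C)$ satisfies
$$\pi R(1+Y)+(1-\pi)C(Y+u')\le1-\pi v-(1-\pi)v'+\pi Y(1-v'').\tag{16}$$

*Proof.* Run the first cascade on a set $H$ of vertices of weight $1$, and divide all totals by $|H|$. Let $s_i'$ be the survival probabilities for the prefix, with $s_i'=1$ beyond it. Put
$$\lambda_i=\pi(1-s_i)+(1-\pi)(1-s_i').$$
Give each stage-$i$ demand its own *extra* neighbour, of weight $\lambda_i/(1-\pi u'')$, and predict that edge. By (15), the extra vertices have total weight $Y$. Choose one of two endings independently:

- With probability $1-\pi$, each survivor of the prefix gets a private demand, and these edges are predicted. Then $\mathrm{PRD}=Y+u'$.
- With probability $\pi$, run the second cascade in parallel on each weight class of extra vertices, with empty predictions. Then give every survivor, in $H$ or extra, a private demand. Now $\mathrm{OPT}=1+Y$.

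So $\mathbb E[\mathrm{ALG}]$ is at least the left side of (16).

Call a vertex *marked* if it gets a private demand. Then ALG is at most the weight of the marked vertices plus the weighted load on unmarked vertices. In expectation there are three contributions:

- The marked weight is $\pi u+(1-\pi)u'+\pi Yu''$.
- A unit placed in stage $i$ of the first cascade contributes $\lambda_i$ to the unmarked load, wherever it goes. These units total at most $\pi(1-u-v)+(1-\pi)(1-u'-v')$.
- The second cascades contribute at most $\pi Y(1-u''-v'')$.

Their sum is the right side of (16). An online algorithm can be run on batches, so the bound also holds for $k=\infty$. ∎

*Proof of Theorem 4.* Take the rates $(h,1)$, the prefix $(h)$, an empty second sequence, and $\pi=r$. Then $R=r(2-r)$ and $Y=r/(1-r)+h^2$. Inequality (16) becomes
$$(1-C)\bigl(1-(1-r)h(1-h)\bigr)\ge r^2-r(1-r)^2h^2 .$$
Letting $h\to r/2$ through rationals gives
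$$1-C\ge r^2\,\frac{1-r(1-r)^2/4}{1-r(1-r)(2-r)/4}\ge r^2\Bigl(1+\frac{r(1-r)}4\Bigr).$$
Since $C_2(R)=1-r^2$, the theorem follows. ∎

## 7. Parameters for the table

The first three lower bounds use Proposition 5 with
$$(c,b)=(.0033,\,.011),\quad(.0155,\,.036),\quad(.043,\,.075).$$
The last three use Theorem 1, where $\delta\approx.1108,\ .1732,\ .1294$.

For the upper bounds, vanishing rates with sum $z$ give $(u,v)\to(e^{-z},ze^{-z})$. Apply (16) with rate sums $1/\pi$ for the first sequence, $z'$ for its prefix, and $\pi$ for the second sequence. The six rows use
$$(\pi,z')=(.05,.05),\ (.11,.11),\ (.17,.17),\ (.25,.25),\ (.35,.30),\ (.60,.35).$$
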